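\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Carleson's theorem for self-affine spectral measures on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Carleson's theorem for the singular spectral measures $\mu$ with consecutive digits: for the canonical spectrum in increasing order, the Fourier series of every $f\in L^2(\mu)$ converges almost everywhere. This covers the Jorgensen--Pedersen measure and all singular spectral Bernoulli convolutions. The exponent is sharp: for each $p<2$, some of these measures carry an $L^p$ function whose series diverges almost everywhere. The convergence theorem extends to two classes of self-affine measures on $\R^n$ with consecutive collinear digits, and to sufficiently expanding Hadamard triples. For an arbitrary Hadamard triple, the lacunary partial sums of every $L^2$ function converge almost everywhere.
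\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e_\lambda:\lambda\in\Lambda\}$, where $e_\lambda(x)=e^{2\pi\ii\langle\lambda,x\rangle}$. Such a set $\Lambda$ is a \emph{spectrum}. The notion goes back to Fuglede \cite{Fu}, who conjectured that a set of finite measure has such a basis exactly when it tiles by translations. The conjecture fails for $n\ge2$ (\cite{Tao}, \cite{KM}, \cite{Zh}). Singular spectral measures are of interest for a further reason: they allow functions on a fractal to be expanded in Fourier series.

Let $M\in M_n(\Z)$ be expanding and let $\D\subset\Z^n$ have $q\ge2$ elements. The \emph{self-affine measure} $\mu=\mu_{M,\D}$ is the unique probability measure with
\[
\mu(\cdot)=\frac1q\sum_{d\in\D}\mu\big(M(\cdot)-d\big)
\]
\cite{Hut}. It is the law of $\sum_{i\ge1}M^{-i}x_i$ for independent digits $x_i$ that are uniform on $\D$.

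Much is known about the existence of spectra. Jorgensen and Pedersen \cite{JP} showed that the $1/4$-Cantor measure is spectral, and Dai \cite{Dai} found all spectral Bernoulli convolutions. For $\D=\{0,\dots,q-1\}$ and real $b>1$, the measure $\mu_{b,\D}$ is spectral exactly when $b$ is a multiple of $q$ (\cite{DHLai}, \cite{DHLau}). Every Hadamard triple (Definition \ref{def:H}) generates a spectral measure (\cite{LW}, \cite{DHL}). Liu and Luo \cite{LL} deduced that $\mu_{M,\{0,\dots,q-1\}v}$ is spectral when $q$ divides the constant term of the minimal polynomial of $v$ under $M$. They proved the converse when this polynomial is $x^r+c$.

Much less is known about the convergence of the resulting series. Given $S=\{s_0=0,s_1,\dots,s_{q-1}\}$ and an integer $k=\sum_jk_jq^j\ge0$ written in base $q$, put
\[
\lambda_k=\sum_{j\ge0}M^{*j}s_{k_j},\qquad
\F_Nf=\sum_{k<N}\langle f,e_{\lambda_k}\rangle_{L^2(\mu)}\,e_{\lambda_k}.
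\]
Under technical hypotheses on $(M,\D,S)$, Strichartz \cite{St} proved that the lacunary sums $\F_{q^j}f$ converge uniformly for continuous $f$ and almost everywhere for integrable $f$; see also \cite{FTW}. For other spectra of the $1/4$-Cantor measure, these sums can diverge at a point for a continuous function \cite{DHS} and on a set of positive measure for an integrable one \cite{PA}. All these results concern $N=q^j$. On the circle the corresponding lacunary theory is classical, and the hard problem was the convergence of the full sequence, solved by Carleson \cite{Ca} and extended to $L^p$, $p>1$, by Hunt \cite{Hunt}. To our knowledge, the full sequence has not been treated for the singular measures above.

We say that $(M,\D,S)$ has the \emph{Carleson property} if $\{\lambda_k\}$ is a spectrum of $\mu$ and there is a constant $C$ with
\begin{equation}\label{eq:weak}
\mu\Big\{\sup_N|\F_Nf|>t\Big\}\le Ct^{-2}\|f\|^2_{L^2(\mu)}\qquad(f\in L^2(\mu),\ t>0).
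\end{equation}
By density, it then follows that $\F_Nf\to f$ $\mu$-almost everywhere for every $f\in L^2(\mu)$. Our main theorem is the following.

\begin{thm}\label{thm:1}
Let $b>q\ge2$ be integers with $q\mid b$, let $\D=\{0,\dots,q-1\}$ and $S=\frac bq\D$. Then $(b,\D,S)$ has the Carleson property. In particular, with $\mu=\mu_{b,\D}$ and $\Lambda=\{\lambda_k\}$, every $f\in L^2(\mu)$ satisfies
\[
\lim_{R\to\infty}\sum_{\lambda\in\Lambda,\ \lambda\le R}\langle f,e_\lambda\rangle e_\lambda(x)=f(x)\quad\text{for $\mu$-almost every }x.
\]
\end{thm}

By \cite{DHLau}, this covers every singular spectral measure $\mu_{b,\{0,\dots,q-1\}}$ with $b>1$. The case $b=4$, $q=2$ is the measure of Jorgensen and Pedersen. Hunt's theorem, on the other hand, has no analogue for this family.

\begin{thm}\label{thm:2}
For every $1\le p<2$ there is $q_0$ with the following property. If $q\ge q_0$ and $b=2q$ in Theorem \ref{thm:1}, then some $f\in L^p(\mu)$ satisfies $\sup_j|\F_{q^j}f|=\infty$ $\mu$-almost everywhere.
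\end{thm}

In higher dimensions we first consider the measures of Liu and Luo.

\begin{thm}\label{thm:3}
Let $M\in M_n(\Z)$ be expanding, $v\in\Z^n\setminus\{0\}$ and $\D=\{0,\dots,q-1\}v$. Let $x^r+a_1x^{r-1}+\dots+a_r$ be the minimal polynomial of $v$ under $M$, and suppose $q\mid a_r$. Choose $s\in\R^n$ with $\langle M^iv,s\rangle=0$ for $0\le i\le r-2$ and $\langle M^{r-1}v,s\rangle=|a_r|/q$, and put $s_l=ls$. Then $(M,\D,S)$ has the Carleson property in each of the following cases:

(i) $a_1=\dots=a_{r-1}=0$ and $|a_r|>q$;

(ii) $|a_r|\ge7q\,(1+|a_1|+\dots+|a_{r-1}|)$.
\end{thm}

Case (i) contains all the spectral measures of \cite[Theorem 1.2]{LL} except Lebesgue measure on a parallelepiped. For arbitrary digit sets we have the following.

\begin{thm}\label{thm:4}
Let $(M,\D,S)$ be a Hadamard triple with $0\in S$.

(i) For every $f\in L^2(\mu)$, the sums $\F_{q^j}f$ converge $\mu$-almost everywhere. The limit is $f$ if $\{\lambda_k\}$ is a spectrum.

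(ii) Put $\epsilon_i=\max\{|\langle M^{-i}(d-d'),s\rangle|:d,d'\in\D,\ s\in S\}$. If $2\pi\sum_{i\ge2}\epsilon_i<1$, then $(M,\D,S)$ has the Carleson property.
\end{thm}

Replacing $(M,S)$ by $(kM,kS)$ multiplies $\epsilon_i$ by $k^{1-i}$, so the next statement follows at once.

\begin{cor}
If $(M,\D,S)$ is a Hadamard triple with $0\in S$, then $(kM,\D,kS)$ has the Carleson property for all large integers $k$.
\end{cor}

We do not know whether the full sequence $\F_Nf$ converges almost everywhere for every Hadamard triple.

Analogues of Carleson's theorem are known for the Walsh system \cite{Bi}, for product systems of martingale differences \cite{Sch}, and for Calder\'on--Zygmund kernels on doubling spaces \cite{BDJST}. Our exponentials are not adapted to the cylinder sets, and Theorem \ref{thm:2} shows that their Dirichlet kernels need not satisfy Calder\'on--Zygmund estimates. We use instead one commutator estimate on $L^2$ (Definition \ref{def:loc}), stated in terms of the Cuntz isometries that generate the basis (cf.\ \cite{DPS}). The decomposition by density and the counting argument that produces forests are due to Fefferman \cite{Fe}, and our projections onto trees are modelled on those of the Walsh phase plane \cite{Th}. The main new step is Lemma \ref{lem:tail}. It controls the tails of the kernels when they decay too slowly to be summed absolutely.

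Section 2 contains the basic estimates and the lemmas on trees. In Section 3 we prove a general convergence theorem and then the four theorems above.

\section{Preliminaries}

\begin{defi}\label{def:H}
Let $M\in M_n(\Z)$ be expanding and let $\D,S\subset\Z^n$ have $q$ elements each. Then $(M,\D,S)$ is a \emph{Hadamard triple} if the matrix $q^{-1/2}\big[e^{2\pi\ii\langle M^{-1}d,s\rangle}\big]_{d\in\D,\,s\in S}$ is unitary.
\end{defi}

Fix a Hadamard triple with $0\in S$, and put $m_\D(u)=q^{-1}\sum_{d\in\D}e^{2\pi\ii\langle d,u\rangle}$. Implied constants depend only on the triple.

Let $X=\D^{\mathbb N}$ with the uniform product measure $|\cdot|$, let $\sigma$ be the shift, and put $H=L^2(X)$. The map $\Theta(x)=\sum_{i\ge1}M^{-i}x_i$ carries $|\cdot|$ to $\mu$. From now on $e_u$ denotes the function $e^{2\pi\ii\langle u,\Theta(x)\rangle}$ on $X$, and also multiplication by it. For integers $\xi\ge0$ put $\psi_\xi=e_{\lambda_\xi}$. The isometry $f\mapsto f\circ\Theta$ commutes with $\F_N$, so it suffices to prove completeness and convergence on $X$.

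For $j\ge0$ identify $X$ with $\D^j\times X$, and $H$ with $L^2(\D^j)\otimes H$. For $0\le\alpha<q^j$ put
\[
u_\alpha=M^{*-j}\lambda_\alpha,\qquad
\chi_\alpha(x_1,\dots,x_j)=\exp\Big(2\pi\ii\Big\langle\lambda_\alpha,\sum_{i\le j}M^{-i}x_i\Big\rangle\Big).
\]
The $\chi_\alpha$ form an orthonormal basis of $L^2(\D^j)$. Indeed, $\langle\chi_\alpha,\chi_\beta\rangle=\prod_{i=1}^jm_\D(M^{*-i}(\lambda_\alpha-\lambda_\beta))$, and the lowest digit at which $\alpha$ and $\beta$ differ gives a zero factor. Hence the operators
\begin{equation}\label{eq:V}
V_\alpha f=\psi_\alpha\cdot(f\circ\sigma^j)=\chi_\alpha\otimes(e_{u_\alpha}f)\qquad(0\le\alpha<q^j)
\end{equation}
are isometries whose ranges are orthogonal and span $H$, and $V_\alpha\psi_\xi=\psi_{\alpha+q^j\xi}$. For a bounded operator $B$ on $H$ put
\[
\Phi^j(B)=\sum_{\alpha<q^j}V_\alpha BV_\alpha^*.
\]
This is the $j$-th iterate of an isometric $*$-homomorphism. It sends multiplication by $g$ to multiplication by $g\circ\sigma^j$, and $\Phi^j(B)$ commutes with every $V_\beta V_\alpha^*$. By \eqref{eq:V},
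\begin{equation}\label{eq:Phi}
\|\Phi^j(B)-I\otimes B\|=\max_{\alpha<q^j}\|[e_{u_\alpha},B]\|.
\end{equation}
Let $U=\{M^{*-j}\lambda_\alpha:j\ge0,\ \alpha<q^j\}$. This is a bounded set.

\begin{defi}\label{def:loc}
The triple is \emph{localized} if there is $\rho<1$ such that
\[
\|[e_u,\Phi^j(B)]\|\lesssim\rho^j\|B\|
\]
for all $u\in U$, all $j\ge0$ and all bounded operators $B$.
\end{defi}

We always take $\rho$ larger than $q^{-1/2}$ and than the spectral radius of $M^{-1}$.

A \emph{cylinder of level $i$} is obtained by fixing $x_1,\dots,x_i$. For $i\le0$ the only cylinder of level $i$ is $X$. If $A$ has level $i$, then $A^{(l)}$ is the cylinder of level $i-l$ containing it. Let $E_i$ be the conditional expectation on the cylinders of level $i$.

A \emph{block of level $j\ge0$} is a set of integers $J=[\beta q^j,(\beta+1)q^j)$ with $\beta\ge0$. Let $P_J$ be the projection onto the span of $\{\psi_\xi:\xi\in J\}$, and let $J_j(\xi)$ be the block of level $j$ containing $\xi$. The least $j$ with $J_j(\xi)=J_j(\eta)$ is an ultrametric $d(\xi,\eta)$. Put
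\[
R_j^\xi=P_{J_j(\xi)},\qquad E_i^\xi=\psi_\xi E_i\overline{\psi_\xi},\qquad\Delta_i^\xi=E_{i+1}^\xi-E_i^\xi .
\]
Thus $E_0^\xi=R_0^\xi$, and $\Delta_i^\xi=0$ for $i<0$. As $|\psi_\xi|=1$, Doob's maximal inequality applies to sums of the differences $\Delta_i^\xi$.

\begin{lem}\label{lem:basic}
If the triple is localized, then $\{\psi_\xi\}$ is an orthonormal basis of $H$, and the following hold for $0\le i\le j$. Here $J$ runs over the blocks of level $j$.

(i) $\|(I-E_j^\xi)R_i^\xi\|\lesssim\rho^{j-i}$.

(ii) $\|(I-R_j^\xi)E_i^\xi\|\lesssim\rho^{j-i}$.

(iii) $|E_i(\psi_\xi\overline{\psi_\eta})|\lesssim\rho^{j-i}$ if $d(\xi,\eta)>j$.

(iv) $\sum_J\|\one_{Z^c}P_J\one_Zf\|^2\lesssim\rho^{2(j-i)}\|\one_Zf\|^2$ if $Z$ is a union of cylinders of level $i$.

(v) $\sum_A\sum_J\|\one_AP_J\one_{A^c}f\|^2\lesssim\rho^{2(j-i)}\|f\|^2$, where $A$ runs over the cylinders of level $i$.

Part (i) holds for every Hadamard triple.
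\end{lem}

\begin{proof}
Let $P$ be the projection onto the closed span $H_0$ of the $\psi_\xi$. Then $\Phi^j(P)=P$ for all $j$, so $P$ commutes with $e_u$ and $e_{-u}$ for $u\in U$. Hence $e_{-u_\alpha}\in H_0$ and $\chi_\alpha\otimes1=V_\alpha e_{-u_\alpha}\in H_0$. These functions span a dense subspace, so $H_0=H$.

Now split $H=L^2(\D^i)\otimes H$, and write $\xi=\alpha_0+q^i\xi'$ with $\alpha_0<q^i$.

(i) If $f=R_i^\xi f$, then $\overline{\psi_\xi}f=\sum_\alpha c_\alpha(\overline{\chi_{\alpha_0}}\chi_\alpha)\otimes e_{u_\alpha-u_{\alpha_0}}$ with $\sum|c_\alpha|^2=\|f\|^2$. The first factors are orthonormal, and $\|(I-E_{j-i})e_u\|\lesssim\|M^{-(j-i)}\|$ for $u\in U-U$.

For the rest, let $B=\sum_J\varepsilon_JP_J$ with $|\varepsilon_J|\le1$. Then $B=\Phi^i(B')$, where $B'$ is an operator of the same form with blocks of level $j-i$. Localization and \eqref{eq:Phi} give
\begin{equation}\label{eq:BB}
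\|[e_u,B']\|\lesssim\rho^{j-i}\quad(u\in U),\qquad\|B-I\otimes B'\|\lesssim\rho^{j-i}.
\end{equation}

(ii) Take $B=I-R_j^\xi$, so that $B'\psi_{\xi'}=0$. A function in the range of $E_i^\xi$ has the form $g\otimes e_{u_{\alpha_0}}\psi_{\xi'}$. Now apply both parts of \eqref{eq:BB}.

(iii) Write $\eta=\beta_0+q^i\eta'$ and take the same $B$. The left side equals $|\langle e_u\psi_{\xi'},\psi_{\eta'}\rangle|$ with $u=u_{\alpha_0}-u_{\beta_0}$. Since $B'\psi_{\xi'}=0$ and $B'\psi_{\eta'}=\psi_{\eta'}$, this is at most $\|[e_u,B']\|$.

(iv) The operator $I\otimes B'$ commutes with $\one_Z$, so $\|\one_{Z^c}B\one_Z\|\lesssim\rho^{j-i}$. Average over independent signs $\varepsilon_J$.

(v) Put each cylinder of level $i$ into $Z$ independently with probability $1/2$. On $A$, the expectation of $\one_{Z^c}P_J\one_Zf$ is $\frac14P_J\one_{A^c}f$. Apply Jensen's inequality and (iv).
\end{proof}

Parts (i) and (ii) give
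\begin{equation}\label{eq:LP}
\|\Delta_i^\xi(R_{a+1}^\xi-R_a^\xi)\|\lesssim\rho^{|i-a|}.
\end{equation}

The next lemma bounds the overlap of a family of cylinders outside a small set.

\begin{lem}\label{lem:prune}
Let $(A_t)$ be a finite family of cylinders and let $K>0$. There is a set $\mathcal E$ with $|\mathcal E|\le2K^{-1}\sum_t|A_t|$ such that
\[
\sum_{t:\,A_t\not\subset\mathcal E}\one_{A_t^{(l)}}\le Kq^{2l}\qquad\text{for all }l\ge0.
\]
\end{lem}

\begin{proof}
Let $\mathcal E=\bigcup_{l\ge0}\{\sum_t\one_{A_t^{(l)}}>Kq^{2l}\}$. Its measure is bounded by Chebyshev's inequality, since $|A_t^{(l)}|\le q^l|A_t|$. Among the remaining cylinders $A_t^{(l)}$ that contain a given point, the smallest contains a point $y\notin\mathcal E$. All of them contain $y$, so there are at most $Kq^{2l}$.
\end{proof}

For the rest of this section the triple is localized. Fix a positive integer $C_0$ with $q^5\rho^{C_0}\le\rho$. Given an integer $m\ge1$, put $\kappa=C_0m$, so that
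\begin{equation}\label{eq:kappa}
q^{5m}\rho^\kappa\le\rho^m.
\end{equation}
A \emph{tile} is a pair $p=(A_p,\xi_p)$, where $A_p$ is a cylinder of level $a_p\ge0$ and $\xi_p\ge0$ is an integer. For $w\ge1$ define a preorder by
\[
p\preceq_wp'\iff a_{p'}\le a_p,\quad A_p^{(m)}\subset A_{p'}^{(m)},\quad d(\xi_p,\xi_{p'})\le a_p+w.
\]

\begin{lem}\label{lem:forest}
Let $\mathcal P$ and $\mathcal T$ be finite sets of tiles and let $w_0\ge1$ be an integer. Suppose that every $p\in\mathcal P$ satisfies $p\preceq_{w_0}t$ for some $t\in\mathcal T$, and that $\sum_{t\in\mathcal T}\one_{A_t^{(m)}}\le q^{5m}$.

Then $\mathcal P$ is a disjoint union of $O(m^2)$ \emph{forests}. Each forest has a \emph{width} $w$ with $w_0+\kappa\le w\le w_0+C_1m^2$, where $C_1$ depends only on the triple, and is a disjoint union of \emph{trees}. Each tree $T$ has a member $p_T$ such that, with $A_T=A_{p_T}^{(m)}$, $a_T=a_{p_T}-m$ and $\xi_T=\xi_{p_T}$, the following hold.

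(F1) If $p\in T$, then $A_p\subset A_T$, $a_p\ge a_T+m$ and $d(\xi_p,\xi_T)\le a_p+w$.

(F2) If $p\in T$, if $T'\ne T$ is in the same forest, and if $A_p$ meets $A_{T'}$, then $d(\xi_T,\xi_{T'})>a_p+w+10\kappa$.

(F3) In each forest, $\sum_T\one_{A_T}\le\sum_{t\in\mathcal T}\one_{A_t^{(m)}}\le q^{5m}$.

(F4) Along a chain $p_1\succeq_{w_0}p_2\succeq_{w_0}\cdots$ in $\mathcal P$, the forest changes $O(m^2)$ times, and members of the same forest lie in the same tree.
\end{lem}

\begin{proof}
For $\nu\ge0$ let $w^\nu=w_0+\kappa+10\kappa\nu$ and $\mathcal T_\nu(p)=\{t\in\mathcal T:p\preceq_{w^\nu}t\}$. The integers $\beta_\nu(p)=\lfloor\log_2\#\mathcal T_\nu(p)\rfloor$ are nondecreasing in $\nu$ and lie in $[0,5m\log_2q]$. So there is a least $\nu\le5m\log_2q$ with $\beta_\nu(p)=\beta_{\nu+1}(p)$. A forest consists of the tiles with a given pair $(\nu,\beta_\nu)$, and its width is $w=w^\nu$.

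Fix a forest and write $\preceq$ for $\preceq_{w+10\kappa}$. Suppose that $p\preceq p'$ and $p\preceq p''$ in the forest. Then $\mathcal T_\nu(p')$ and $\mathcal T_\nu(p'')$ are subsets of $\mathcal T_{\nu+1}(p)$, and each contains more than half of it. So they meet, and
\begin{equation}\label{eq:meet}
d(\xi_{p'},\xi_{p''})\le\max(a_{p'},a_{p''})+w.
\end{equation}
As $A_{p'}^{(m)}$ and $A_{p''}^{(m)}$ are nested, $p'$ and $p''$ are comparable. Choose one tile $p_T$ from each equivalence class of maximal elements, and let $T$ be the set of tiles of the forest below $p_T$. By what we have just shown, these sets partition the forest.

Property (F1) follows from \eqref{eq:meet} with $p'=p$ and $p''=p_T$. If (F2) failed, then $d(\xi_p,\xi_{T'})\le a_p+w+10\kappa$. This gives $p\preceq p_{T'}$ or $p_{T'}\preceq p\preceq p_T$, and both are impossible. For (F3), consider the trees with $x\in A_T$. Their tiles $p_T$ are incomparable, so the sets $\mathcal T_\nu(p_T)$ are disjoint. These sets are nonempty and consist of tiles $t$ with $x\in A_t^{(m)}$. For (F4), each of the $O(m)$ relevant functions $\beta_\nu$ is monotone along the chain and takes $O(m)$ values. Comparable tiles of a forest lie in the same tree.
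\end{proof}

Applying (F2) to a tile of the tree with the larger $a_T$, we get
\begin{equation}\label{eq:sep}
d(\xi_T,\xi_{T'})>\max(a_T,a_{T'},0)+w+10\kappa\quad\text{if }T\ne T'\text{ and }A_T\cap A_{T'}\ne\emptyset.
\end{equation}
When a tree $T$ is fixed, we omit the superscript $\xi_T$ from $R_j$, $E_i$ and $\Delta_i$.

Fix an integer $m_1\in[0,w]$. For a tree $T$ and $a\ge0$, let $\mathcal A_a=\{A_p:p\in T,\ a_p=a\}$ and $Y_a=\bigcup_{A\in\mathcal A_a}A^{(\kappa)}$. Define a seminorm by
\[
\mathcal N_a(h)^2=\sum_J\Big(\|\one_{Y_a}P_Jh\|^2+\sum_{A\in\mathcal A_a}\|\one_AP_J\one_{A^c}h\|^2\Big),
\]
where $J$ runs over the blocks of level $a+m_1$ in $J_{a+w}(\xi_T)$. Writing $\one_{A^c}=1-\one_A$ gives $\mathcal N_a(g)^2\le3\|R_{a+w}g\|^2+2\sum_A\|R_{a+w}\one_Ag\|^2$. For $i\ge a$ the operator $\Delta_i$ commutes with $\one_A$. Hence Lemma \ref{lem:basic}(i) yields
\begin{equation}\label{eq:high}
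\mathcal N_a(g)\lesssim\rho^{i-a-w}\|g\|\qquad\text{if }g=\Delta_ig\text{ and }i\ge a+w.
\end{equation}

\begin{lem}\label{lem:proj}
For the trees of a forest there are orthogonal projections $\Pi_T$ and $\Omega_T$ with $\Pi_T+\Omega_T=\one_{A_T}$ such that
\[
\sum_T\|\Pi_Tf\|^2\lesssim\|f\|^2,\qquad\sum_a\mathcal N_a(\Omega_Tf)^2\lesssim\rho^{6\kappa}\|\one_{A_T}f\|^2 .
\]
\end{lem}

\begin{proof}
Given $T$, let $Z_i$ be the union of the sets $A_T\cap A_{T'}$ with $T'\ne T$ and $d(\xi_T,\xi_{T'})\le i+3\kappa$. By \eqref{eq:sep}, $Z_i$ is a union of cylinders of level $i-w-7\kappa$, and it is empty unless this level is positive. Hence the operators $\one_{Z_i}\Delta_i$ are mutually orthogonal projections. Put $\Omega_T=\sum_i\one_{Z_i}\Delta_i$ and $\Pi_T=\one_{A_T}-\Omega_T$.

Let $f_T=\Pi_Tf$. Suppose that $T\ne T'$ and $A_T\cap A_{T'}\ne\emptyset$, and put $i_0=d(\xi_T,\xi_{T'})-3\kappa$. On $A_T\cap A_{T'}$ we have $f_T=E_{i_0}f-\sum_{i<i_0}\one_{Z_i}\Delta_if$. So $\overline{\psi_{\xi_T}}f_T$ is constant on the cylinders of level $i_0$ there, and the same holds for $T'$. Lemma \ref{lem:basic}(iii) gives
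\[
|\langle f_T,f_{T'}\rangle|\lesssim\rho^{3\kappa}\int|f_T||f_{T'}|.
\]
By (F3) and \eqref{eq:kappa}, $\|\sum_Tf_T\|^2\lesssim\sum_T\|f_T\|^2$. Since $\sum_T\|f_T\|^2=\langle\sum_Tf_T,f\rangle$, the first estimate follows.

For the second, let $g_i=\one_{Z_i}\Delta_if$, so that $\sum_i\|g_i\|^2\le\|\one_{A_T}f\|^2$. We claim that
\[
\mathcal N_a(g_i)\lesssim\rho^{3\kappa+|i-a-w-3\kappa|}\|g_i\|.
\]
For $i>a+w+3\kappa$ this is \eqref{eq:high}. Otherwise $Z_i$ misses every $A\in\mathcal A_a$, by (F2). It is a union of cylinders of level $i-w-7\kappa\le a-\kappa$, so it misses $Y_a$ too. Lemma \ref{lem:basic}(iv) then gives $\mathcal N_a(g_i)\lesssim\rho^{a-i+w+7\kappa}\|g_i\|$. This proves the claim, and Young's inequality completes the proof.
\end{proof}

\section{Main results}

We first show that every localized triple has the Carleson property. Lemma \ref{lem:proj} deals with the part of $f$ inside $A_T$. The part outside $A_T$ is the subject of the next lemma.

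Put $C_2=C_1+1$. A \emph{tail system of order $m$} is a finite set $\mathcal T$ of tiles, with an integer $0\le w_1\le C_2m^2$ and a number $K\le\min(q^{3m},\rho^{-2w_1})$, such that

(T1) $\sum_{t\in\mathcal T}\one_{A_t^{(l)}}\le Kq^{2l}$ for all $l\ge0$;

(T2) $d(\xi_t,\xi_{t'})>\max(a_t,a_{t'})+m+w_1$ whenever $t\ne t'$ and $A_t\cap A_{t'}\ne\emptyset$.

\noindent Let $\mathcal J_t$ be the set of blocks of level $a_t+m$ in $J_{a_t+m+w_1}(\xi_t)$, and put
\[
\mathcal Q(f)=\sum_{t\in\mathcal T}\sum_{J\in\mathcal J_t}\|\one_{A_t}P_J\one_{A_t^c}f\|^2.
\]
By (T2), no pair $(A_t,J)$ occurs twice in this sum.

\begin{lem}\label{lem:tail}
If the triple is localized, there is $m_0$ such that $\mathcal Q(f)\le\rho^m\|f\|^2$ for every tail system of order $m\ge m_0$.
\end{lem}

\begin{proof}
Fix $L$. Let $\gamma(m)$ be the least constant such that $\mathcal Q(f)\le\gamma(m)\|f\|^2$ for all tail systems of order $m$ whose tiles satisfy $a_t+m\le L$. Then $\gamma(m)=0$ for $m>L$. We show that, uniformly in $L$,
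\begin{equation}\label{eq:rec}
\gamma(m)\lesssim m^2\Big(m^4\rho^{2m}+\sum_{m'\ge2m}\gamma(m')\Big).
\end{equation}
If $m_0$ is large, downward induction then gives $\gamma(m)\le\rho^m$ for all $m\ge m_0$.

Apply Lemma \ref{lem:forest} with $\mathcal P=\mathcal T$ and $w_0=m+w_1$, and fix one of the $O(m^2)$ forests. Its width satisfies $m\le w\lesssim m^2$. Let $\mathcal Q_T$ be the part of $\mathcal Q$ with $t\in T$, and $\mathcal Q_{T,a}$ the part of $\mathcal Q_T$ with $a_t=a$. By (F1), $\mathcal Q_{T,a}\le\mathcal N_a^2$ with $m_1=m$. We treat separately the three terms of
\[
f=\Pi_Tf+\Omega_Tf+\one_{A_T^c}f.
\]

\emph{The first term.} We claim that
\begin{equation}\label{eq:onetree}
\mathcal Q_T(h)\lesssim w^2\rho^{2m}\|h\|^2\qquad(h\in H).
\end{equation}
In $\mathcal Q_{T,a}$ write $h=\sum_{i\ge a}\Delta_ih+E_ah$. By Lemma \ref{lem:basic}(v) and \eqref{eq:high},
\[
\mathcal Q_{T,a}(\Delta_ih)^{1/2}\lesssim\min(\rho^m,\rho^{i-a-w})\|\Delta_ih\|\qquad(i\ge a).
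\]
The sum of these coefficients over $i-a\ge0$ is $O(w\rho^m)$. By Young's inequality, the functions $\sum_{i\ge a}\Delta_ih$ contribute $O(w^2\rho^{2m}\|h\|^2)$ in total.

To treat $E_ah$, put $P_J'=P_J-I$ if $\xi_T\in J$, and $P_J'=P_J$ otherwise. Then
\begin{equation}\label{eq:split}
\one_AP_J\one_{A^c}E_ah=\one_AP_J'E_ah-\one_AP_J'\one_AE_ah.
\end{equation}
Summing over all blocks of level $j$ gives $\sum_J\|P_J'g\|^2=2\|(I-R_j)g\|^2$. So the first part of \eqref{eq:split} contributes at most a constant times
\[
\sum_a\|(I-R_{a+m})E_ah\|^2=\sum_a\Big\|\sum_{i<a}(I-R_{a+m})\Delta_ih\Big\|^2\lesssim\rho^{2m}\|h\|^2.
\]
Here we used $E_0=R_0$, Lemma \ref{lem:basic}(ii) and Young's inequality.

For the second part, note that $g_t=\one_{A_t}E_{a_t}h$ is in the range of $E_{a_t}$. Call $t$ \emph{near} if $d(\xi_t,\xi_T)\le a_t+m+w_1$. If $t$ is not near, the blocks of $\mathcal J_t$ miss $J_{a_t+m+w_1}(\xi_T)$. Hence Lemma \ref{lem:basic}(ii) gives $\sum_{J\in\mathcal J_t}\|P_J'g_t\|^2\lesssim c_t\|g_t\|^2$, where $c_t=\rho^{2m}$ for near tiles and $c_t=\rho^{2m+2w_1}$ for the others. By (T2), the near tiles have disjoint cylinders. By (T1), therefore,
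\[
\sum_tc_t\one_{A_t}\le\rho^{2m}(1+K\rho^{2w_1})\le2\rho^{2m}.
\]
Since $|g_t|\le\sup_a|E_ah|$, Doob's inequality gives $\sum_tc_t\|g_t\|^2\lesssim\rho^{2m}\|h\|^2$. This proves \eqref{eq:onetree}. With Lemma \ref{lem:proj} we obtain $\sum_T\mathcal Q_T(\Pi_Tf)\lesssim m^4\rho^{2m}\|f\|^2$.

\emph{The second term.} By Lemma \ref{lem:proj}, (F3) and \eqref{eq:kappa},
\[
\sum_T\mathcal Q_T(\Omega_Tf)\lesssim\rho^{6\kappa}q^{5m}\|f\|^2\le\rho^{2m}\|f\|^2.
\]

\emph{The third term.} It vanishes unless $a_T\ge1$. For $t\in T$ the number $m'=a_t+m-a_T$ is at least $2m$. Fix $m'$ and put $w_1'=w-m$. The tiles of $T$ with this value of $m'$ contribute at most
\[
\sum_J\|\one_{A_T}P_J\one_{A_T^c}f\|^2,
\]
where $J$ runs over the blocks of level $a_T+m'$ in $J_{a_T+m'+w_1'}(\xi_T)$.

We claim that the pairs $(A_T,\xi_T)$, taken over the trees with $a_T\ge1$ that contain such a tile, form a tail system of order $m'$ with parameters $w_1'$ and $K'=Kq^{2m}$. First,
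\[
\kappa\le w_1'\le(C_2+C_1)m^2\le C_2m'^2,\qquad K'\le q^{5m}\le\min(q^{3m'},\rho^{-2w_1'}).
\]
Next, (T1) holds because $A_T=A_{p_T}^{(m)}$ with distinct $p_T\in\mathcal T$. Finally, if $A_T$ meets $A_{T'}$ and $a_T\ge a_{T'}$, then (F2), applied to a tile of $T$ of level $a_T+m'-m$, gives (T2). This proves the claim.

Since $a_T+m'\le L$, we get $\sum_T\mathcal Q_T(\one_{A_T^c}f)\le\sum_{m'\ge2m}\gamma(m')\|f\|^2$. The three bounds give \eqref{eq:rec}.
\end{proof}

\begin{thm}\label{thm:loc}
Every localized Hadamard triple has the Carleson property.
\end{thm}

\begin{proof}
Completeness is in Lemma \ref{lem:basic}. Fix $L$, a measurable set $G\subset X$ and a measurable function $N:G\to\{0,\dots,q^L-1\}$. We shall find $G'\subset G$ with $|G'|\ge|G|/2$ and
\begin{equation}\label{eq:goal}
\int_{G'}|\F_{N(x)}f(x)|^2\,dx\lesssim\|f\|^2.
\end{equation}
Taking $G=\{\max_{N<q^L}|\F_Nf|>t\}$, letting $N(x)$ attain the maximum, and letting $L\to\infty$ then gives \eqref{eq:weak}.

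\emph{Step 1: densities.} Let $\mathcal B_a(N)$ be the set of blocks of level $a$ in $J_{a+1}(N)$ that lie to the left of $J_a(N)$. As $a$ runs from $0$ to $L-1$, these blocks partition $[0,N)$.

We use the tiles $p$ with $a_p<L$, $\xi_p<q^L$ and $q^{a_p+1}\mid\xi_p$. Put
\[
J_p=J_{a_p+1}(\xi_p),\qquad G_p=\{x\in G\cap A_p:N(x)\in J_p\}.
\]
Then
\[
\F_{N(x)}f(x)=\sum_p\one_{G_p}(x)\sum_{J\in\mathcal B_{a_p}(N(x))}P_Jf(x).
\]
Write $p\le p'$ if $A_p\subset A_{p'}$ and $J_{p'}\subset J_p$. This implies $p\preceq_1p'$. For each $x\in G$, the tiles with $x\in G_p$ form a chain with one tile at each level.

For $\ell\ge0$ let $\mathcal P_\ell$ be the set of tiles with
\[
q^{-\ell-1}<\max_{p'\ge p}\frac{|G_{p'}|}{|A_{p'}|}\le q^{-\ell}.
\]
The tiles in no $\mathcal P_\ell$ have $|G_p|=0$ and may be ignored. Let $\mathcal T_\ell$ be the set of maximal tiles among those with $|G_t|>q^{-\ell-1}|A_t|$. Every tile of $\mathcal P_\ell$ lies below one of them. The sets $G_t$, $t\in\mathcal T_\ell$, are disjoint, so $\sum_{t\in\mathcal T_\ell}|A_t|\le q^{\ell+1}|G|$.

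\emph{Step 2: forests.} Put $m=2\ell+m_0$. Apply Lemma \ref{lem:prune} to $\mathcal T_\ell$ with $K=q^m$, and discard the tiles of $\mathcal P_\ell$ and $\mathcal T_\ell$ whose cylinders lie in the exceptional set. Lemma \ref{lem:forest}, with $w_0=1$, splits the rest of $\mathcal P_\ell$ into $O(m^2)$ forests. In each forest $\sum_T|A_T|\le q^{m+\ell+1}|G|$, by (F3). Apply Lemma \ref{lem:prune} to the cylinders $A_T$ with $K=q^{3m}$, and discard the trees for which $A_T$ lies in the exceptional set.

The total measure of all exceptional sets is $O\big(\sum_\ell(q^{\ell-m}+m^2q^{\ell-2m})|G|\big)$. Enlarging $m_0$, we make it at most $|G|/2$. Let $G'$ be the part of $G$ outside these sets. The discarded tiles contribute nothing on $G'$.

For a remaining tree $T$ define
\[
C_Th(x)=\one_{G'}(x)\sum_{p\in T}\one_{G_p}(x)\sum_{J\in\mathcal B_{a_p}(N(x))}P_Jh(x).
\]
For $x\in G'$, the levels of the tiles of $\mathcal P_\ell$ with $x\in G_p$ form an interval. So by (F4), the levels of those in $T$ form $O(m^2)$ intervals, and the functions $C_Tf$ of one forest have disjoint supports. It is therefore enough to prove that, for each forest,
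\begin{equation}\label{eq:forest}
\sum_T\|C_Tf\|^2\lesssim m^4\rho^\ell\|f\|^2.
\end{equation}
Indeed, summing the square roots over the forests and over $\ell$ gives \eqref{eq:goal}.

Fix $T$ and put $\xi=\xi_T$ and $d(x)=d(N(x),\xi)$. Split $C_T=C_T'+C_T''$ according as $a_p\ge d(x)$ or $a_p<d(x)$. In the first case $\mathcal B_{a_p}(N(x))=\mathcal B_{a_p}(\xi)$. Thus
\begin{equation}\label{eq:Cprime}
C_T'h(x)=\sum_{a\in\mathcal I(x)}D_ah(x),\qquad D_a=\sum_{J\in\mathcal B_a(\xi)}P_J\le R_{a+1}-R_a,
\end{equation}
where $\mathcal I(x)$ is a union of $O(m^2)$ intervals. If $x\in G_p$ and $p\in T$, then $d(x)\le a_p+w$ by (F1). Hence $C_T''h(x)$ is a sum of at most $qw$ terms $P_Jh(x)$, with $J$ of some level $a$ and $J\subset J_{a+w}(\xi)$.

\emph{Step 3: one tree.} We show that
\begin{equation}\label{eq:tree}
\|C_Th\|\lesssim m^2\rho^{\ell/2}\|h\|.
\end{equation}
Let $T^0=\{p\in T:\xi\in J_p\}$ and $G^0=\bigcup_{p\in T^0}G_p$. Partition $X$ into the maximal cylinders $Q$ that contain no $A_p$ with $p\in T^0$, and let $\tau(x)$ be the level of the one containing $x$. If $x\in G_p$ and $p\in T^0$, then $a_p<\tau(x)$.

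If $T^0\ne\emptyset$, the tile with cylinder $Q^{(1)}$ and block $J_\tau(\xi)$ lies above a tile of $T^0$, and its set $G_p$ contains $G^0\cap Q$. Hence in all cases
\begin{equation}\label{eq:dens}
|G^0\cap Q|\le q^{1-\ell}|Q|.
\end{equation}
Put $h_a=(R_{a+1}-R_a)h$ and, for $s\in\Z$,
\[
F_s=\sup_{j\le\tau}\Big|\sum_{a<j}\Delta_{a+s}h_a\Big|.
\]
By Doob's inequality and \eqref{eq:LP}, $\|F_s\|\lesssim\rho^{|s|}\|h\|$. Inside $Q$, the function $F_s$ is constant on the cylinders of level $\tau+s_+$, where $s_+=\max(s,0)$. So \eqref{eq:dens} gives $\|\one_{G^0}F_s\|^2\le\min(1,q^{1+s_+-\ell})\|F_s\|^2$. Also $\sup_{j\le\tau}|R_jh|\le|R_0h|+\sum_sF_s$ and $|R_0h|\le\|h\|$. Summing separately over $s\le\ell/2$ and $s>\ell/2$, we obtain
\begin{equation}\label{eq:max}
\Big\|\one_{G^0}\sup_{j\le\tau}|R_jh|\Big\|\lesssim\rho^{\ell/2}\|h\|.
\end{equation}

All tiles occurring in $C_T'$ belong to $T^0$. An interval $[a_1,a_2]$ in \eqref{eq:Cprime} contributes $(R_{a_2+1}-R_{a_1})\sum_aD_ah$, and $a_2+1\le\tau(x)$. So \eqref{eq:max}, applied to $\sum_aD_ah$, gives \eqref{eq:tree} for $C_T'$.

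In $C_T''h(x)$ at most one block contains $\xi$. It comes from a tile of $T^0$, so \eqref{eq:max} covers this term. Any other block $J$, of level $a$, lies in $J_{a+w}(\xi)\setminus J_a(\xi)$. Let $G_J$ be the union of the sets $G_p$ with $p\in T$, $a_p=a$ and $J\subset J_p$. It has relative measure at most $q^{-\ell}$ in every cylinder of level $a$. Take $\eta\in J$ and $s=\lfloor\ell/2\rfloor$. By Lemma \ref{lem:basic}(i),
\[
\|\one_{G_J}P_Jh\|\le\|(I-E_{a+s}^\eta)P_Jh\|+q^{(s-\ell)/2}\|E_{a+s}^\eta P_Jh\|\lesssim\rho^{\ell/2}\|P_Jh\|.
\]
By the Cauchy--Schwarz inequality, the sum of these terms has squared norm at most
\[
qw\sum_{a,J}\|\one_{G_J}P_Jh\|^2\lesssim w\rho^\ell\sum_a\|(R_{a+w}-R_a)h\|^2\le w^2\rho^\ell\|h\|^2.
\]
This proves \eqref{eq:tree}. By Lemma \ref{lem:proj}, $\sum_T\|C_T\Pi_Tf\|^2\lesssim m^4\rho^\ell\|f\|^2$.

\emph{Step 4: the function $h=\Omega_Tf$.} We use the seminorms $\mathcal N_a$ with $m_1=0$. By Lemma \ref{lem:proj},
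\[
\|C_T''h\|^2\le qw\sum_a\mathcal N_a(h)^2\lesssim w\rho^{6\kappa}\|\one_{A_T}f\|^2.
\]
In \eqref{eq:Cprime} expand $D_ah=\sum_s\Delta_{a+s}D_ah$, and let $C^s$ be the part of $C_T'h$ with a given $s$. By Doob's inequality and \eqref{eq:LP},
\[
\|C^s\|\lesssim m^2\rho^{|s|}\|\one_{A_T}f\|.
\]
Now let $|s|\le\kappa$. Since $x\in Y_a$ for $a\in\mathcal I(x)$, we may insert the factor $\one_{Y_a}$, which commutes with $\Delta_{a+s}$. Doob's inequality and Lemma \ref{lem:proj} then give
\[
\|C^s\|\lesssim m^2\Big(\sum_a\|\one_{Y_a}D_ah\|^2\Big)^{1/2}\lesssim m^2\rho^{3\kappa}\|\one_{A_T}f\|.
\]
Altogether $\|C_T\Omega_Tf\|\lesssim m^2\rho^\kappa\|\one_{A_T}f\|$. By (F3) and \eqref{eq:kappa}, $\sum_T\|C_T\Omega_Tf\|^2\lesssim m^4\rho^m\|f\|^2$.

\emph{Step 5: the function $\one_{A_T^c}f$.} It vanishes unless $a_T\ge1$. For $m'\ge m$, the tiles of $T$ of level $a_T+m'$ contribute to $C_T\one_{A_T^c}f$ a function of squared norm at most
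\[
q\sum_J\|\one_{A_T}P_J\one_{A_T^c}f\|^2,
\]
where $J$ runs over the blocks of level $a_T+m'$ in $J_{a_T+m'+w}(\xi_T)$. The pairs $(A_T,\xi_T)$, over the trees with $a_T\ge1$ that contain such a tile, form a tail system of order $m'$ with $w_1=w$ and $K=q^{3m}$. Indeed, (T1) comes from Step 2, (T2) from (F2), and the bounds on the parameters from $\kappa\le w\le C_2m^2$ and \eqref{eq:kappa}. By Lemma \ref{lem:tail} and Minkowski's inequality,
\[
\Big(\sum_T\|C_T\one_{A_T^c}f\|^2\Big)^{1/2}\lesssim\sum_{m'\ge m}\rho^{m'/2}\|f\|\lesssim\rho^{m/2}\|f\|.
\]
Since $m\ge\ell$, Steps 3--5 give \eqref{eq:forest}.
\end{proof}

To show that consecutive digits give localized triples, we need a finite form of Hilbert's inequality. Put
\[
\varphi(t)=\frac1{2q\cos(\pi t/2q)}\quad(|t|<q),\qquad z^*=\frac{q-1}{2q-1}<\frac12.
\]

\begin{lem}\label{lem:hilbert}
There is $\rho<1$ such that the matrix $W(z)=[\varphi(x-y+z)]_{0\le x,y<q}$ has norm at most $\rho$ whenever $|z|\le z^*$.
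\end{lem}

\begin{proof}
For $0\le x,y<2q$ put $t=x-y+\frac12$. The matrix with entries
\[
\frac1{2q}\sum_{l=0}^{2q-1}e^{\pi\ii lt/q}=e^{\pi\ii(2q-1)t/2q}\,\frac{(-1)^{x-y}}{2q\sin(\pi t/2q)}
\]
is unitary. Removing unimodular factors from its rows and columns shows that $[1/(2q\sin(\pi t/2q))]$ is unitary as well. Its submatrix with $x\ge q$ and $y<q$ is $W(\frac12)$. Hence $W(\frac12)$ and its transpose $W(-\frac12)$ have norm at most $1$.

The function $\varphi$ is positive and strictly convex. By compactness there is $\rho<1$ such that, entrywise,
\[
0\le W(z)\le\rho\big((\tfrac12+z)W(\tfrac12)+(\tfrac12-z)W(-\tfrac12)\big)\qquad(|z|\le z^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For later use we allow $b$ to be negative, with $|b|=q\omega$, $\omega\ge2$ and $s_l=\omega l$. Then $(b,\D,S)$ is a Hadamard triple.

Let $u\in U$, and let $\alpha,\beta<q^j$ have digits $\alpha_i,\beta_i$. Define
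\[
z_0=u/\omega,\qquad z_i=(z_{i-1}+\alpha_{i-1}-\beta_{i-1})/b,\qquad c_{\beta\alpha}=\prod_{i=1}^jm_\D(\omega z_i).
\]
By induction $|z_i|\le z^*$. By \eqref{eq:V}, the operator $V_\beta^*e_uV_\alpha$ is multiplication by $c_{\beta\alpha}e_{\omega z_j}$. Put $F_j=\sum_{\alpha,\beta}c_{\beta\alpha}V_\beta V_\alpha^*$. The norm of a block matrix is at most the norm of the matrix formed by the norms of its blocks. Since $\|e_{\omega z_j}-1\|_\infty\lesssim|\sin\pi z_j|$, it follows that
\[
\|e_u-F_j\|\lesssim\|\Gamma_j\|,\qquad\text{where }\Gamma_j=\big[\,|c_{\beta\alpha}\sin\pi z_j|\,\big]_{\beta,\alpha<q^j}.
\]

Let $t=z_{j-1}+\alpha_{j-1}-\beta_{j-1}$ and $\theta=\pi\omega|z_j|=\pi|t|/q<\pi$. As $\omega\ge2$, we have $|\sin\pi z_j|\le\sin(\theta/2)$. Thus, for $z_j\ne0$,
\[
|m_\D(\omega z_j)\sin\pi z_j|=\frac{|\sin\pi z_{j-1}|\,|\sin\pi z_j|}{q\sin\theta}\le|\sin\pi z_{j-1}|\,\varphi(t).
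\]
The inequality is trivial for $z_j=0$. So $\Gamma_j$ is dominated entrywise by a block matrix whose blocks are the entries of $\Gamma_{j-1}$ multiplied by matrices $W(z_{j-1})^t$. Lemma \ref{lem:hilbert} gives $\|\Gamma_j\|\le\rho\|\Gamma_{j-1}\|$. Therefore
\begin{equation}\label{eq:approx}
\|e_u-F_j\|\lesssim\rho^j.
\end{equation}
Since $F_j$ commutes with $\Phi^j(B)$, the triple is localized, and Theorem \ref{thm:loc} applies. For $b>0$ the sequence $\lambda_k$ is increasing, which gives the last assertion.
\end{proof}

We turn to general digit sets.

\begin{proof}[Proof of Theorem \ref{thm:4}]
(i) Take $\xi=0$, and put
\[
Q_l(u)=\sum_{\eta<q^l}\Big|\int e_u\psi_\eta\Big|^2.
\]
These functions are Lipschitz, increase with $l$, and are at most $1$. On the compact set $\overline U$ they satisfy $Q_{l+1}=\mathcal LQ_l$, where
\[
\mathcal Lg(u)=\sum_{s\in S}|m_\D(M^{*-1}(u+s))|^2\,g(M^{*-1}(u+s)).
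\]
The weights are smooth and add up to $1$. In a norm for which $M^{*-1}$ is a contraction we thus have
\[
\|\mathcal Lg\|_\infty\le\|g\|_\infty,\qquad\operatorname{Lip}(\mathcal Lg)\le\theta\operatorname{Lip}(g)+C\|g\|_\infty
\]
with $\theta<1$. By the theorem of Ionescu Tulcea and Marinescu \cite{ITM}, these inequalities imply that $\mathcal L^l=\sum_\zeta\zeta^l\mathcal L_\zeta+\mathcal R^l$ on Lipschitz functions. Here $\zeta$ runs over finitely many unimodular numbers, and $\mathcal R$ has spectral radius less than $1$.

As $Q_{l+1}-Q_l\to0$ pointwise, the terms involving $\zeta$ vanish from this difference. Hence $Q_{l+1}-Q_l\lesssim\rho^{2l}$ on $U$ for some $\rho<1$.

Let $h_a=(R_{a+1}-R_a)f$ and $0\le i\le a$. Then $h_a=\sum_{\alpha<q^i}\chi_\alpha\otimes e_{u_\alpha}g_\alpha$, where each $g_\alpha$ lies in the span of the $\psi_\eta$ with $q^{a-i}\le\eta<q^{a-i+1}$. By the Cauchy--Schwarz inequality,
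\[
\|E_ih_a\|^2=\sum_\alpha\Big|\int e_{u_\alpha}g_\alpha\Big|^2\lesssim\rho^{2(a-i)}\|h_a\|^2.
\]
Together with Lemma \ref{lem:basic}(i), this proves \eqref{eq:LP} for $\xi=0$. Doob's inequality now gives
\[
\Big\|\sup_j|\F_{q^j}f|\Big\|\le\|R_0f\|+\sum_{s\in\Z}\Big\|\sup_j\Big|\sum_{a<j}\Delta_{a+s}h_a\Big|\Big\|\lesssim\|f\|.
\]
By density, $\F_{q^j}f$ converges almost everywhere to the projection of $f$ onto the closed span of the exponentials.

(ii) For $j\ge0$ let $\gamma_j$ be the supremum of $\|[g,\Phi^j(B)]\|$ over $\|B\|\le1$ and real functions $g$ of $x_1$ with $|g|\le1$. Put $\gamma_j=2$ for $j<0$. A function of $x_i$ has the form $\Phi^{i-1}(g)$, so for such functions the same supremum is at most $\gamma_{j-i+1}$.

For self-adjoint $Y$ we have $\|[e^{\ii Y},B]\|\le\|[Y,B]\|$. Subtracting constants from the terms of $\langle u,\Theta(x)\rangle$, we obtain for $\|B\|\le1$
\begin{equation}\label{eq:gamma}
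\|[e_u,\Phi^j(B)]\|\le\pi\sum_{i\ge1}\max_{d,d'\in\D}|\langle M^{-i}(d-d'),u\rangle|\,\gamma_{j-i+1}.
\end{equation}
A function of $x_1$ commutes with $I\otimes\Phi^j(B)$ on $L^2(\D)\otimes H$. So \eqref{eq:Phi}, and \eqref{eq:gamma} with $u\in M^{*-1}S$, give
\[
\gamma_{j+1}\le2\pi\sum_{i\ge1}\epsilon_{i+1}\gamma_{j+1-i}\qquad(j\ge0).
\]
The numbers $\epsilon_i$ decay exponentially, so $2\pi\sum_{i\ge1}\epsilon_{i+1}\rho^{-i}\le1$ for $\rho<1$ close to $1$. By induction $\gamma_j\le2\rho^j$. Now \eqref{eq:gamma} shows that the triple is localized, and Theorem \ref{thm:loc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The measure lives on the span of $M^{r-1}v,\dots,Mv,v$. As in \cite[Lemma 3.1]{LL}, we use these vectors as the standard basis $\mathbf e_1,\dots,\mathbf e_r$ of $\R^r$. Then $M$ becomes an expanding integer companion matrix, $v=\mathbf e_r$, and $s=\omega\mathbf e_1$ with $\omega=|a_r|/q$. The exponentials $e_{\lambda_k}$ are unchanged on the support of $\mu$. Put $\theta_i=\langle M^{-i}v,s\rangle$. Then $\theta_1=\pm1/q$, so we have a Hadamard triple.

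(i) Put $b=-a_r$. For $1\le l\le r$ and $i\in\Z$,
\[
M^{-l-ri}\mathbf e_r=b^{-i-1}\mathbf e_l,\qquad M^{*(l-1+ri)}\mathbf e_1=b^i\mathbf e_l.
\]
Split the digits of $x$ and of $\xi$ according to their positions modulo $r$. This identifies $H$ with the $r$-th tensor power of the space for the one-dimensional triple $(b,\{0,\dots,q-1\},\omega\{0,\dots,q-1\})$. The isometries $V_\alpha$ at level $rj$ become the tensor products of those at level $j$. Each $e_u$ with $u\in U$ becomes a tensor product of $r$ operators to which \eqref{eq:approx} applies.

Hence $e_u$ lies within $O(\rho^j)$ of a linear combination of the operators $V_\beta V_\alpha^*$ at level $rj$. Such a combination commutes with $\Phi^{j'}(B)$ for all $j'\ge rj$. So the triple is localized, with rate $\rho^{1/r}$.

(ii) We have $\theta_i=0$ for $2-r\le i\le0$, and
\[
a_r\theta_i=-(a_{r-1}\theta_{i-1}+\dots+a_1\theta_{i-r+1}+\theta_{i-r}).
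\]
Thus $\Sigma=\sum_{i\ge2}|\theta_i|$ satisfies $\Sigma\le(\Sigma+1/q)/(7q)$, that is, $\Sigma\le1/(q(7q-1))$. Since $\epsilon_i=(q-1)^2|\theta_i|$, we get $2\pi\sum_{i\ge2}\epsilon_i<2\pi/7<1$. Theorem \ref{thm:4}(ii) applies.
\end{proof}

\begin{exam}
Liu and Luo \cite{LL} consider
\[
M=\begin{bmatrix}2&6&4\\-1&2&2\\-1&-1&-4\end{bmatrix},\qquad v=(0,0,1)^t,
\]
for which the minimal polynomial of $v$ is $x^3+36$. They show that $\mu_{M,\{0,\dots,q-1\}v}$ is spectral exactly when $q\mid36$. For every such $q<36$, Theorem \ref{thm:3}(i) applies with $s=\frac9{5q}(1,-2,0)^t$.
\end{exam}

It remains to prove that the exponent $2$ is sharp. The last part of the argument is the randomization of Stein \cite{Ste} and Sawyer \cite{Saw}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume $1<p<2$. The matrix $[1/(k+l+2)]_{k,l\ge0}$ has norm $\pi/\sin(\pi/p)>\pi$ on $\ell^p$ \cite[Theorems 315 and 317]{HLP}. So there are an integer $k_0$ and a nonnegative vector $(g(l))_{l<k_0}$ such that
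\[
g'(k)=\sum_{l<k_0}\frac{g(l)}{\pi(k+l+2)}\quad(k<k_0)
\]
has larger $\ell^p$ norm than $g$. Let $q\ge2k_0$ and $b=2q$. Extend $g$ and $g'$ by zero, and normalize so that $q^{-1}\sum g^p=1$. Then $\theta=q^{-1}\sum g'^p>1$.

For $x,y\in X$ put $d_i=x_i-y_i$ and $t_i=\Theta(\sigma^ix)-\Theta(\sigma^iy)$. Then $|t_i|<\frac12$ and $2qt_{i-1}=d_i+t_i$. If $t_j\ne0$, the kernel of $\F_{q^j}$ is
\[
\prod_{i=1}^je^{2\pi\ii(q-1)t_{i-1}}\frac{\sin2\pi qt_{i-1}}{\sin2\pi t_{i-1}}
=\zeta_j(x)\overline{\zeta_j(y)}\,q^j\,\frac{\sin\pi t_j}{\sin\pi t_0}\prod_{i=1}^j\varphi(d_i+t_i),
\]
where $\zeta_j$ is a unimodular function. Define
\[
f_j(y)=\zeta_j(y)\,\one_{\{y_1=y_{j+1}=0\}}\prod_{i=2}^jg(y_i),
\]
so that $\|f_j\|_p\le1$.

Suppose that $x_1=x_{j+1}=q-1$. On the support of $f_j$ we then have $t_0,t_j\ge\frac18$, and $\varphi(d_1+t_1)\ge1/(2q)$. If $x_i=q-1-k$ and $y_i=l$ with $k,l<k_0$, then
\[
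\varphi(d_i+t_i)\ge\varphi(q-2-k-l)\ge\frac1{\pi(k+l+2)}.
\]
Consequently, for a constant $c>0$ independent of $j$,
\[
|\F_{q^j}f_j(x)|\ge c\,\one_{\{x_1=x_{j+1}=q-1\}}\prod_{i=2}^jg'(q-1-x_i).
\]
The right side takes at most $(j+1)^q$ values, and the integral of its $p$-th power is $c^pq^{-2}\theta^{j-1}$. So there are numbers $\tau_j>0$ and sets $G_j$, depending only on $x_1,\dots,x_{j+1}$, such that
\[
|\F_{q^j}f_j|\ge\tau_j\ \text{ on }G_j,\qquad\tau_j^p|G_j|\to\infty.
\]

For each $l\ge1$ choose $j$ with $\tau_j^p|G_j|\ge2^ll^p$, and list the pair $(j,l/\tau_j)$ exactly $\lceil1/|G_j|\rceil$ times. This gives a sequence $(j_\nu,c_\nu)$ with
\[
\sum_\nu c_\nu^p<\infty,\qquad\sum_\nu|G_{j_\nu}|=\infty,\qquad c_\nu\tau_{j_\nu}\to\infty.
\]
Put $k_1=0$ and $k_{\nu+1}=k_\nu+j_\nu+1$. With independent random signs $\varepsilon_\nu$, let
\[
f=\sum_\nu\varepsilon_\nu c_\nu\,f_{j_\nu}\circ\sigma^{k_\nu}.
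\]
Since $p<2$ and $\sum c_\nu^p<\infty$, this series converges in $L^p$ almost surely.

By \eqref{eq:V}, $\F_{q^{k+j}}(h\circ\sigma^k)=(\F_{q^j}h)\circ\sigma^k$. The sets $\sigma^{-k_\nu}G_{j_\nu}$ are independent, so almost every $x$ lies in infinitely many of them. For such $x$ and $\nu$, changing the sign $\varepsilon_\nu$ shows that
\[
|\F_{q^{k_\nu+j_\nu}}f(x)|\ge c_\nu\tau_{j_\nu}
\]
with probability at least $\frac12$. Hence $\sup_j|\F_{q^j}f(x)|=\infty$ with probability at least $\frac12$.

Each term of the series is bounded, so by Theorem \ref{thm:1} its partial sums are bounded at almost every $x$. For such $x$ the event above is a tail event, and so it has probability $1$. By Fubini's theorem, some choice of signs works for almost every $x$. Finally, $\Theta$ is injective, so $f$ defines a function in $L^p(\mu)$.
\end{proof}

\end{document}
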